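# On Gnedenko's problem: matrix normed sums with finitely many distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long sum of independent terms with one common distribution can only approach a stable law. Gnedenko asked what happens when the terms come from $r$ different distributions, and he conjectured that the limit is a convolution of at most $r$ stable laws. On the line this was proved for $r=2$ by Zolotarev and Korolyuk, and the general answer was found by Zinger. The paper treats random vectors normed by arbitrary matrices. The class of all limit laws is determined. Each limit is a convolution of at most $r$ laws that are operator-stable up to a quasi-periodic oscillation. For $r=2$ there is no oscillation, so the conjecture holds in every dimension. No regularity is required of the distributions, of their frequencies or of the norming matrices.

## 1 Introduction

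Observations are often independent without being identically distributed, because they come from a few different sources. One would like to know which limit laws their sums can have.

Let $X_1,X_2,\ldots$ be independent random vectors in $\mathbb R^d$ and write $S_n=X_1+\dots+X_n$. Suppose that the $X_n$ have at most $r$ different distributions, each occurring infinitely often. Let $\mathcal P_r$ be the class of *full* laws $\mu$ (not carried by a hyperplane) that arise as
$$A_nS_n+b_n\xrightarrow{d}\mu \tag{1}$$
with invertible matrices $A_n$ and vectors $b_n$. Put $\mathcal P=\bigcup_r\mathcal P_r$.

Gnedenko's problem is to describe these classes for $d=1$. Zolotarev and Korolyuk (1961) proved his conjecture for $r=2$. Zinger (1965) described $\mathcal P_r$ and showed that the conjecture fails in general.

For $d>1$ the two ends of the scale are classical. The class $\mathcal P_1$ consists of the operator-stable laws (Sharpe, 1969). If the summands are only required to be asymptotically negligible, one gets the operator-selfdecomposable laws (Urbanik, 1972). To our knowledge the cases in between, including $r=2$, have remained open. They are the subject of this paper.

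We write an infinitely divisible law, up to a shift, as a pair $\psi=(Q,\nu)$ of Gaussian covariance and Lévy measure. The pairs form a convex cone $\Lambda$ in which addition is convolution. We write $\varphi\le\psi$ if $\psi-\varphi\in\Lambda$, and $g\psi$ for the image of $\psi$ under a matrix $g$. A pair is operator-stable with exponent $E$ if
$$e^{tE}\psi=e^t\psi\qquad\text{for all real }t. \tag{2}$$
With several sources the place of (2) is taken by an identity
$$g(t)\psi=\sum_{j=1}^q w_j(t)\varphi_j,\qquad t\ge0. \tag{3}$$
Here $\varphi_j\in\Lambda$, the matrices $g(t)$ are invertible, and the $w_j$ are positive, continuous, non-decreasing and unbounded. One may think of $w_j(t)$ as the number of terms drawn from source $j$.

Three difficulties are absent on the line:

- The curve $g(t)$ need not be a one-parameter group, so (3) is not a differential equation with constant coefficients.
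- The sources may occur at incomparable rates and act in different directions.
- An independent normal coordinate may interact with the other coordinates through the norming.

Section 2 states the results and Section 3 gives examples. The proofs are in Section 4, with two lemmas deferred to Appendices A and C. Appendix B discusses earlier work and the origin of the tools.

## 2 Results

Consider the following conditions on a pair $\chi\in\Lambda$, not necessarily full, and a matrix $E$.

**Condition A.** The function $t\mapsto e^{-t}e^{tE}\chi$ is a trigonometric polynomial. Its frequencies are arbitrary real numbers and its coefficients are differences of elements of $\Lambda$.

**Condition B.** For some $c>0$ the function $t\mapsto e^{-ct}e^{tE}\chi$ is non-decreasing.

If both hold we call $\chi$, and the corresponding laws, *almost stable with exponent $E$*.

**Remark 1.** Operator stability is the case where the polynomial is constant. With $c=0$, Condition B is the inequality that defines operator-selfdecomposability. Section 3 shows that $c>0$ is needed.

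**Theorem 2.** *Let $\mu$ be a full law on $\mathbb R^d$.*

1. *We have $\mu\in\mathcal P$ if and only if $\mu=\mu_1*\dots*\mu_m$, where for one matrix $E$ and some $a_1,\dots,a_m>0$ each $\mu_k$ is almost stable with exponent $E/a_k$.*
2. *If $\mu\in\mathcal P_r$, then $\mu$ is a convolution of at most $r$ almost stable laws.*
3. *If $\mu\in\mathcal P_r$ and $r\le2$, then $\mu$ is a convolution of at most $r$ operator-stable laws.*

**Theorem 3.** *Let $\mu$ be full and suppose that none of its one-dimensional projections is normal. Then $\mu\in\mathcal P_r$ if and only if $\mu$ is infinitely divisible and its pair satisfies (3) with $q\le r$.*

**Corollary 4.** *In every dimension, Gnedenko's conjecture (with "operator-stable" for "stable") is true for $r\le2$ and false for $r\ge3$.*

**Remark 5.** Theorem 2 covers all full laws. For a law with a normal projection, (3) is still sufficient for membership of $\mathcal P_q$, but we do not determine the smallest possible $r$. For $d=1$ we claim nothing beyond the papers cited above.

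## 3 Examples

Let $d=1$, $0<\beta<2$ and $0<\varepsilon\le1$. Let $\psi_\varepsilon=(0,\nu_\varepsilon)$, where $\nu_\varepsilon$ has density
$$x^{-1-\beta}\int_{-\infty}^0e^{\beta s}\{1+\varepsilon\cos(\log x-s)\}\,ds,\qquad x>0.$$
Dilation by $e^t$ replaces the upper limit $0$ by $t$. So Condition A holds with $E=1/\beta$, and Condition B holds exactly when $\varepsilon<1$.

**(i)** Let $\varepsilon\le1/2$. With $\vartheta_j=2\pi j/3$,
$$1+\varepsilon\cos(y-s)=\tfrac13\sum_{j=1}^3\{1+\cos(s-\vartheta_j)\}\{1+2\varepsilon\cos(y-\vartheta_j)\}.$$
All factors are non-negative, so (3) holds with three terms and the law is in $\mathcal P_3$. Its Lévy density contains the functions $x^{-1-\beta\pm i}$. It is therefore not a finite convolution of stable laws.

**(ii)** Add $d-1$ independent standard normal coordinates, include them in $\varphi_1$, and norm them by $w_1(t)^{1/2}$. The resulting law on $\mathbb R^d$ is in $\mathcal P_3$. An operator-stable Lévy measure carried by a line is stable, so this law is not a finite convolution of operator-stable laws. With Theorem 2 this proves Corollary 4.

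**(iii)** For $\varepsilon=1$ the law is selfdecomposable and satisfies Condition A, yet it is not in $\mathcal P$. Indeed, comparing growth rates in part 1 of Theorem 2 gives $E/a_k=1/\beta$ for every non-degenerate factor. Then $\psi_1$ itself would satisfy Condition B.

## 4 Proofs

Laws are taken up to shifts, and convergence means weak convergence after suitable shifts. We use three standard facts (Jurek and Mason, 1993; Meerschaert and Scheffler, 2001).

(a) If a sequence $\rho_l*\rho_l'$ is relatively compact, so is $\rho_l$. In particular order intervals in $\Lambda$ are compact.

(b) If $\rho_l$ tends to a full law and $g_l\rho_l$ is relatively compact, then the matrices $g_l$ are bounded. So for full $\psi$ the semigroup $\{g:g\psi\le\psi\}$ is compact, $|\det g|\le1$ on it, and the *symmetries* $\{g:g\psi=\psi\}$ form a compact group.

(c) If $m_l\to\infty$ and $\rho_l^{*m_l}$ converges, the limit is some $\varphi\in\Lambda$. If moreover $n_l/m_l\to u\in[0,1]$, then $\rho_l^{*n_l}\to u\varphi$.

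The *span* of $(Q,\nu)$ is the span of the range of $Q$ and the support of $\nu$. We write $\varphi\oplus\varphi'$ for a sum of pairs whose spans meet only in $0$.

For a subspace $M$, let $\varphi|M$ be the largest pair below $\varphi$ with span in $M$. It is obtained by restricting $\nu$ to $M$ and replacing $Q$ by its Schur complement (Anderson, 1971). This operation is monotone and homogeneous, and it commutes with linear isomorphisms. If $M\subset\operatorname{span}\varphi$, then $(\varphi\oplus\varphi')|M=\varphi|M$. If in addition $M$ carries the Lévy measure of $\varphi$, then $\varphi$ is the direct sum of $\varphi|M$ and a normal pair.

The following lemma is proved in Appendix A.

**Lemma 6.** *For full $\psi$ there are constants $C,\delta>0$ with the following properties.*

1. *If $e^{-\varepsilon}\psi\le g\psi\le e^{\varepsilon}\psi$ and $\varepsilon\le\delta$, then $\|gs-I\|\le C\varepsilon$ for some symmetry $s$.*
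2. *Let $w_1,\dots,w_q$ be non-decreasing on an interval starting at $0$, with $w_j(0)=1$ and $\sum\log w_j(t)=t$. Suppose that $\sum\varphi_j=\psi$ and that each $\sum w_j(t)\varphi_j$ is an invertible image of $\psi$. Then there is a locally Lipschitz curve $\gamma$ with $\gamma(0)=I$, $\|\gamma^{-1}\gamma'\|\le C$ a.e., and*
$$\gamma(t)\psi=\sum_j w_j(t)\varphi_j. \tag{4}$$

A triple $\omega=(\varphi,w,\gamma)$ as in part 2, defined on $[0,\infty)$, is called a *path* for $\psi$, and $\varphi=(\varphi_j)$ is its *state*. Under locally uniform convergence the paths with $q$ terms form a compact metric space. It carries the continuous semiflow
$$\theta_s\omega=\Big(\big(w_j(s)\gamma(s)^{-1}\varphi_j\big)_j,\ \big(w_j(s+\cdot)/w_j(s)\big)_j,\ \gamma(s)^{-1}\gamma(s+\cdot)\Big).$$

Under an ergodic invariant probability measure, $w$ and $\gamma$ are a.s. differentiable at $0$. We then put $\alpha_j=\mathbb E\,w_j'(0)$. These numbers are non-negative with sum $1$. Almost surely $t^{-1}\log w_j(t)\to\alpha_j$, and $w_j\equiv1$ if $\alpha_j=0$.

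### Proof of sufficiency

Suppose that (3) holds. Form a sequence by adding a term with law $\varphi_j$ each time $w_j$ passes an integer. If the $n$-th term is added at $t_n$, the pair of $g(t_n)^{-1}S_n$ lies between $(1-o(1))\psi$ and $(1+o(1))\psi$. Hence $\mu\in\mathcal P_q$.

Next let $\chi\ne0$ be almost stable with exponent $E$. The orbit $\{e^{tE}\chi\}$ spans a finite-dimensional space $V$, on which $k_t=e^{-t}e^{tE}$ is a bounded group. The closure of this group preserves the cone $V\cap\Lambda$.

The elements $e^{-tE}\chi$, $t\ge0$, span $V$ and lie below $\chi$. So $\chi$ is interior to the cone. The same holds for the derivative $E\chi$ of the orbit, since $E\chi\ge c\chi$. The closure of $\{k_sE\chi\}$ is thus a compact subset of the interior of the cone. It lies in the interior of the convex hull of finitely many $\varphi_j\in V\cap\Lambda$.

Write $k_sE\chi=\sum p_j(s)\varphi_j$, with $p_j$ measurable and between two positive constants. Then
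$$e^{tE}\chi=\sum_j\Big(\int_{-\infty}^te^sp_j(s)\,ds\Big)\varphi_j .$$
Adding these identities for the factors in part 1 of Theorem 2, at times $a_kt$, gives (3) with $g(t)=e^{tE}$. ∎

### Limits along the sequence

From now on assume (1). Let $k_j(n)$ be the number of terms from source $j$ among the first $n$, and let $S_{j,n}$ be their sum. By (a) and (c), $\mu$ has a pair $\psi=(Q,\nu)$.

By (a) and (b), the matrices $A_mA_n^{-1}$ are bounded for $m\ge n$ and $n$ large. Also $A_m\to0$, since by (c) $A_mS_n\to0$ for fixed $n$, and $S_n$ is full for large $n$.

The limit points of $A_{n+1}A_n^{-1}$ are symmetries of $\psi$. Let $s_n$ be a symmetry nearest to this matrix, and replace $A_n$ by $s_1^{-1}\cdots s_{n-1}^{-1}A_n$. We may thus assume that $A_{n+1}A_n^{-1}\to I$.

Fix a free ultrafilter on $\mathbb N$. A *time* is a sequence of integers $n=(n_l)$ tending to infinity. Times are ordered, and limits are taken, along the ultrafilter. For times $n\le m$ define
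$$\varphi_j(n)=\lim A_{n_l}S_{j,n_l},\qquad u_j(m,n)=\lim\frac{k_j(n_l)}{k_j(m_l)},\qquad B(m,n)=\lim A_{m_l}A_{n_l}^{-1}.$$
Both $u_j$ and $B$ are multiplicative over adjacent intervals. By (c),
$$\sum_j\varphi_j(n)=\psi,\qquad B(m,n)\varphi_j(n)=u_j(m,n)\varphi_j(m). \tag{5}$$

Single steps of the sequence are asymptotically small. So a continuous function of $(B,u)$ takes all intermediate values as either time argument varies. We call this the *intermediate value property*.

Let $L$ be the span of the support of $\nu$. Then $\psi$ is the direct sum of $\psi|L$ and a normal pair. Write $\psi|L=\bigoplus_M\psi_M$, where $\psi_M$ has span $M$ and has no further decomposition as a direct sum. We call these subspaces $M$ *blocks*. Each block is spanned by the support of its Lévy measure, and $\psi|M=\psi_M$.

**Lemma 7.** *Every $B(m,n)$ maps every block into itself.*

*Proof.* Let $x\in M\cap\operatorname{supp}\nu$, and let $M'$ be the sum of the other blocks. Since $B\psi\le\psi$, all points $B(m',n)x$ lie in $M\cup M'$. Suppose that $y=B(m,n)x\notin M$. For each small $\eta>0$ there is an intermediate time $m'$ at which $B(m',n)x$ has distance $\eta$ from $M$. That point lies in $M'$, so its norm is $O(\eta)$. Applying $B(m,m')$ gives $y=O(\eta)$, a contradiction. ∎

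### Reduction to a stationary path

Fix a block $M$. Let $\tilde\psi$ denote the direct sum of $\psi_M$ and a standard normal pair on a space $\mathbb R^e$. Every path for $\tilde\psi$ has $\gamma(t)M=M$, because $M$ is the span of the Lévy measure.

**Lemma 8.** *For some $e\ge0$, $q\le r$ and $c>0$ there is a path for $\tilde\psi$ with $q$ terms such that $|\det\gamma(t)_{|M}|\ge e^{ct}$ for all $t$.*

*Proof.* We first remove two kinds of sources that are too fast.

**Step 1.** Since $A_m\to0$, there are times $n(0)\le n(1)\le\cdots$ with $|\det B(n(i),n(0))_{|M}|=e^{-i}$. Call a time *admissible* if it lies between $n(0)$ and some $n(i)$. Between admissible times $B$ is invertible on $M$.

Call $j$ *fast* if $u_j(n(i+1),n(i))=0$ for infinitely many $i$, and *slow* otherwise. After discarding finitely many $n(i)$, we have $u_j>0$ between admissible times for all slow $j$.

Let $R(n)$ and $K(n)$ be the spans of the slow and of the fast $\varphi_j(n)$. By (5), $B(m,n)R(n)=R(m)$. After discarding some more $n(i)$, the dimension of $R(n)$ is constant. For large admissible $m$ the matrix $B(m,n)$ is then injective on $R(n)$ and on $M$, and it vanishes on $K(n)$. Hence $\mathbb R^d=R(n)\oplus K(n)$ and $M\cap K(n)=0$. As $\nu$ is carried by $R(n)\cup K(n)$, it follows that $M\subset R(n)$.

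Keep only the slow indices. Put $\varphi_j=\varphi_j(n(0))$ and $w_j=1/u_j(m,n(0))$. Then (5) gives
$$\Psi(w):=\Big(\sum_j w_j\varphi_j\Big)\Big|M=g\psi_M,\qquad g=\big(B(m,n(0))_{|M}\big)^{-1}.$$
We may restrict the Lévy measures of the $\varphi_j$ to $M$ without changing $\Psi$.

As $m$ runs through the admissible times, $w$ traces a continuous non-decreasing curve, by the intermediate value property. The function $\sigma=\log|\det g|$ depends only on $w$, is continuous by Lemma 6, and is unbounded. Since $g^{-1}$ is bounded, $\|g\|=O(e^\sigma)$.

**Step 2.** For large $T$ choose points $w^{(i)}$ on the curve with $\sigma=2^iT$, for $0\le i\le r+1$. Let $T\to\infty$ along a sequence for which all $T^{-1}\log w_j^{(i)}$ converge in $[0,\infty]$. The set of $j$ with infinite limit increases with $i$. So it is the same set $J$ for two consecutive values of $i$. On the arc between these two points,
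$$\sigma=O(T),\qquad \log w_j=O(T)\ \ (j\notin J),\qquad T^{-1}\log w_j\to\infty\ \ (j\in J),$$
and $\sigma$ increases by at least $T$.

Let $K$ be the span of the $\varphi_j$, $j\in J$. Then $K\cap M=0$. Otherwise $\chi=(\sum_J\varphi_j)|M$ is non-zero and $g\psi_M\ge(\min_Jw_j)\chi$. This is impossible, because the size $\operatorname{tr}Q+\int\min(1,|x|^2)\,d\nu$ of $g\psi_M$ is $O(e^{2\sigma})$. In particular the $\varphi_j$ with $j\in J$ are normal.

Let $P$ be a projection with kernel $K$ that is the identity on $M$. Put $\Psi^*(w)=(\sum_{j\notin J}w_jP\varphi_j)|M$. Uniformly on the arc,
$$\Psi\le\Psi^*\le(1+o(1))\Psi. \tag{6}$$
The first inequality follows by applying $P$ to $\Psi\le\sum w_j\varphi_j$. For the second, let $G$ be the covariance of $\sum_{j\notin J}w_j\varphi_j$. For every $\varepsilon>0$,
$$PGP^*\le(1+\varepsilon)G+(1+\varepsilon^{-1})(I-P)G(I-P)^*.$$
The last term has range in $K$ and norm $e^{O(T)}$. For large $T$ it is therefore below the covariance of $\sum_Jw_j\varphi_j$.

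**Step 3.** On the arc, $s=\sum_{j\notin J}\log w_j$ increases by at most $C'T$, for some $C'>0$. Put $c=1/(2C')$ and let $w^*$ minimize $\sigma-cs$ on the arc. Beyond $w^*$ we have $\sigma-\sigma^*\ge c(s-s^*)$, and $\sigma$ still increases by at least $T/2$. By (6) and (b), the remaining increase of $s$ tends to infinity.

Identify the span of the $P\varphi_j$ with $M\oplus\mathbb R^e$. By (6),
$$\sum_{j\notin J}w_jP\varphi_j=h(w)\tilde\psi_w,$$
where $h(w)$ is invertible, $h(w)_{|M}=g$, and $\tilde\psi_w\to\tilde\psi$ uniformly on the arc.

Apply $h(w^*)^{-1}$ and use the parameter $t=s-s^*$. Along a subsequence the pairs $w_j^*h(w^*)^{-1}P\varphi_j$ converge by (a), and the curves $w_j/w_j^*$ converge locally uniformly. For each $t$ the matrices $h(w^*)^{-1}h(w)$ are bounded by (b). Their limit points satisfy (4) for $\tilde\psi$ and have determinant at least $e^{ct}$ in modulus on $M$. Lemma 6 completes the proof. ∎

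Average along the path of Lemma 8 and pass to an ergodic component. This gives an ergodic invariant measure on the paths for $\tilde\psi$ such that, with
$$D(\omega)=\gamma'(0)_{|M},\qquad \bar D=\mathbb E D,$$
we have $\operatorname{tr}\bar D>0$. We keep this measure through the next three subsections. There $\nu$ is the Lévy measure of $\psi_M$, and $\varphi_j=(Q_j,\nu_j)$ is the state of $\omega$.

### The group generated by the paths

Let $\mathfrak h$ be the smallest Lie algebra of operators on $M$ that contains $D$ a.s., and let $H$ be the corresponding connected Lie group. Almost surely $\gamma(t)_{|M}$ is a continuous curve in $H$.

**Lemma 9.** *The orbit $H\nu$ spans a finite-dimensional space $\mathcal V$.*

*Proof.* The enveloping algebra $\mathcal U$ of $\mathfrak h$, with its filtration $\mathcal U_n$ by degree, acts on distributions on $M\setminus\{0\}$. We claim that a.s. $D^n\nu\in\mathcal U_{n-1}\nu$ for some $n\le q$, where $\mathcal U_{-1}=0$.

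If not, for each $n=0,\dots,q$ there is a test function $f_n$ that annihilates $\mathcal U_{n-1}\nu$ and has $\langle D^n\nu,f_n\rangle=1$. For small $t$ we have $\gamma(t)_{|M}=\exp(tD+o(t))$, with the argument in $\mathfrak h$. Taylor's formula gives
$$\langle\gamma(t)\nu,f_n\rangle=t^n/n!+o(t^n).$$
These $q+1$ functions are linearly independent. By (4) they are combinations of $w_1,\dots,w_q$, which proves the claim.

Let $\mathcal A$ be the left ideal of $\mathcal U$ annihilating $\nu$. Let $\operatorname{gr}\mathcal A$ be its ideal of principal symbols in the symmetric algebra $S(\mathfrak h)$. The theorem of Gabber (1981) states that the radical of $\operatorname{gr}\mathcal A$ is closed under the Poisson bracket. On $\mathfrak h$ this bracket is the Lie bracket, so the radical meets $\mathfrak h$ in a Lie subalgebra.

By the claim this subalgebra contains $D$ a.s., hence it equals $\mathfrak h$. So $S(\mathfrak h)/\operatorname{gr}\mathcal A$ has finite dimension, and therefore so has $\mathcal U\nu$. A finite-dimensional $\mathfrak h$-invariant space is $H$-invariant. ∎

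**Lemma 10.** *We have $\mathfrak h=\mathfrak z\oplus\mathfrak k$, with $\mathfrak z$ central and $\mathfrak k$ compact semisimple.*

*Proof.* Suppose that $Z\ne0$ in $\mathfrak h$ is nilpotent on both $M$ and $\mathcal V$. The restriction of $e^{tZ}\nu$ to $M\setminus\ker Z$ is a non-zero polynomial in $t$. Its leading coefficient $\eta$ is a non-zero positive Lévy measure, invariant under $e^{tZ}$. Off $\ker Z$ we have $|e^{tZ}x|\to\infty$. Fatou's lemma gives $\eta(M\setminus\ker Z)\le\eta\{|x|>R\}$ for every $R$, so $\eta=0$. Hence no such $Z$ exists.

The elements of $[\mathfrak h,\operatorname{rad}\mathfrak h]$ are nilpotent in every finite-dimensional representation (Bourbaki, 1989, Ch. I, §5). So the radical is central. A non-compact semisimple Lie algebra also has non-zero elements with this property, so the Levi factor is compact. ∎

We embed $H$ in a semialgebraic group of operators on $M\oplus\mathcal V$. Each $Z\in\mathfrak z$ has a real Jordan decomposition $Z_e+Z_h+Z_n$ into elliptic, hyperbolic and nilpotent parts. All these parts commute with one another and with $\mathfrak k$. Define:

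- $K'$, the compact connected group obtained as the closure of the group generated by $\exp\mathfrak k$ and all $\exp Z_e$. Its derived Lie algebra is $\mathfrak k$.
- $\mathfrak a$, the space of operators acting as a real scalar on each joint eigenspace of the $Z_h$, in $M$ and in $\mathcal V$ separately.
- $\mathfrak n=\{Z_n:Z\in\mathfrak z\}$.

Then $\hat H=K'\times\exp\mathfrak a\times\exp\mathfrak n$ is semialgebraic and contains $H$. It acts on $V=\operatorname{Sym}^2M\oplus\mathcal V$, and $\psi_M\in V$.

Let $X\in\mathfrak a$ and $N\in\mathfrak n$ be the components of $\bar D$. Put
$$V_a=\{y\in V:\ e^{-as}e^{s(X+N)}y\text{ is bounded for }s\in\mathbb R\}=\{y:\ Xy=ay,\ Ny=0\}.$$
These spaces are independent and $\hat H$-invariant. For $E\in\bar D+\mathfrak k$, the group $e^{-as}e^{sE}$ is bounded on $V_a$.

Finally let $\tilde H$ be the group of pairs $(g,T)$, with $g$ invertible on $M\oplus\mathbb R^e$, $gM=M$ and $(g_{|M},T)\in\hat H$. It acts on $\operatorname{Sym}^2(M\oplus\mathbb R^e)\oplus\mathcal V$, and we regard $\gamma(t)$ as a curve in $\tilde H$. Let $\pi$ be the projection onto $M$ along $\mathbb R^e$, acting on pairs. Since the covariance of $\tilde\psi$ is block diagonal,
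$$\pi Y\tilde\psi=Y_{|M}\psi_M\qquad\text{for }Y\text{ in the Lie algebra of }\tilde H. \tag{7}$$

### Splitting according to growth rates

Let $U(\omega)=\{v\in\mathbb R^q:\sum v_j\nu_j\in\mathcal V\}$. By (4) this subspace contains every $w(t)$.

**Lemma 11.** *Almost surely $\sum_{j:\,\alpha_j=a}v_j\,\pi\varphi_j\in V_a$ for all $v\in U$ and all $a$.*

*Proof.* Let $\Gamma=\{(v,\sum v_j\nu_j):v\in U\}$, a subspace of $\mathbb R^q\times\mathcal V$, and put $x(\omega)=(\Gamma,Q_1,\dots,Q_q)$. The group $G=\tilde H\times(0,\infty)^q$ acts semialgebraically on such data. The element $(g,T,z)$ sends $Q_j$ to $z_j^{-1}gQ_jg^*$, and it acts on $\Gamma$ through $(v,\eta)\mapsto((z_jv_j)_j,T\eta)$. With $\xi(t)=(\gamma(t),w(t))\in G$ we have
$$x(\theta_t\omega)=\xi(t)^{-1}x(\omega).$$

By Poincaré recurrence, a.s. $x(\theta_{t_l}\omega)\to x(\omega)$ for some $t_l\to\infty$. Orbits of semialgebraic actions are locally closed. Hence $\xi(t_l)^{-1}=b_ls_l$, where $b_l\to1$ and $s_l$ lies in the stabilizer $G_x$ of $x(\omega)$.

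Let $p:G\to\mathfrak a\times\mathfrak n\times\mathbb R^q$ be the homomorphism that takes logarithms of the corresponding components. The ergodic theorem gives $p(\xi(t))/t\to(X,N,\alpha)$. Since $G_x$ has finitely many components, $p(G_x)$ is the image of its Lie algebra, a linear subspace. This subspace must contain $(X,N,\alpha)$. So $G_x$ contains a one-parameter group $(e^{sY},T_s,e^{s\alpha})$ whose image in $\hat H$ is $k_se^{s(X+N)}$, with $k_s\in K'$.

Consider the Lévy measures first. Invariance of $\Gamma$ shows that $U$ is invariant under the diagonal matrices $e^{s\alpha}$. Thus $\eta_a=\sum_{\alpha_j=a}v_j\nu_j$ lies in $\mathcal V$, and $T_s\eta_a=e^{as}\eta_a$. So $\eta_a\in V_a$.

For the covariances we have $e^{sY}Q_je^{sY^*}=e^{s\alpha_j}Q_j$. Let $W_a$ be the sum of the ranges of the $Q_j$ with $\alpha_j=a$. It is $Y$-invariant, and $e^{-as/2}e^{sY}$ is bounded on it. So the $W_a$ are independent. They are therefore mutually orthogonal for the inner product that the covariance $\sum Q_j$ of $\tilde\psi$ defines on its range $W$.

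For this inner product, $\pi$ restricted to $W$ is the orthogonal projection onto $M\cap W$. The latter space is $Y$-invariant, so it equals $\bigoplus_a(M\cap W_a)$. It follows that $\pi W_a\subset M\cap W_a$, and hence $\pi Q_j\pi^*\in V_{\alpha_j}$. ∎

Taking $v=(1,\dots,1)$ gives
$$\psi_M=\sum_a\psi_a,\qquad \psi_a=\sum_{\alpha_j=a}\pi\varphi_j\in V_a\cap\Lambda. \tag{8}$$
There are at most $q$ non-zero terms. They are non-random because the $V_a$ are independent. Differentiating (4) at $0$, and using (7) and Lemma 11 with $v=w'(0)$, we get
$$D\psi_a=\sum_{\alpha_j=a}w_j'(0)\,\pi\varphi_j,\qquad\text{so}\qquad 0\le D\psi_a\le\psi_a. \tag{9}$$

We claim that $\psi_0=0$. By (9), $\bar D\psi_0=0$, so $e^{s\bar D}$ is a bounded group on the span of $\psi_0$. For $\psi_+=\sum_{a>0}\psi_a$ we have $e^{-s\bar D}\psi_+\to0$, so $e^{-s\bar D}\to0$ on the span of $\psi_+$. Hence $\psi_M=\psi_0\oplus\psi_+$. As $\operatorname{tr}\bar D>0$, we have $\psi_+\ne0$. Since $\psi_M$ is indecomposable, the claim follows.

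### Strict monotonicity

**Lemma 12.** *There are $E\in\bar D+\mathfrak k$ and $c>0$ such that $E\psi_a\ge c\psi_a$ for all $a$.*

*Proof.* Let $\mathcal K$ be the cone of sums $\sum y_a$ with $y_a\in V_a$ and $0\le y_a\le C\psi_a$ for some $C$. It has $\psi_M$ in its relative interior, and it contains $D\psi_M$ and $\bar D\psi_M$ by (9).

Suppose that the subspace $(\mathbb R\bar D+\mathfrak k)\psi_M$ meets the relative interior of $\mathcal K$. Adding a large multiple of $\bar D$ and rescaling then gives the required $E$.

Otherwise there is a linear form $\ell$ on $V$ that vanishes on this subspace, is non-negative on $\mathcal K$, and has $\ell(\psi_M)>0$ (Rockafellar, 1970, Theorem 11.2). We derive a contradiction.

Put $\lambda(Y)=\ell(Y\psi_M)$ on the Lie algebra of $\hat H$. Then $\lambda(D)\ge0$ and $\mathbb E\lambda(D)=0$, so $\lambda(D)=0$ a.s. For $h\in\hat H$ let $f(h)=\lambda(A)$, where $e^A$ is the component of $h$ in $\exp\mathfrak a$. We also regard $\lambda$ and $f$ as defined for $\tilde H$, through its map to $\hat H$. By the ergodic theorem,
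$$t^{-1}f(\gamma(t))\to\lambda(X)=\sum_a a\,\ell(\psi_a)>0\qquad\text{a.s.} \tag{10}$$

Fix a typical $\omega$. The cone $U\cap[0,\infty)^q$ has finitely many generators $v^i$, and it contains $w'(t)$ for a.e. $t$. With $\kappa_i=\sum_jv^i_j\varphi_j$ we can therefore write
$$\gamma(t)\tilde\psi=\tilde\psi+\sum_iz_i(t)\kappa_i,$$
where the $z_i$ are non-decreasing and locally Lipschitz.

The functions $\ell_i(t)=\ell(\pi\gamma(t)^{-1}\kappa_i)$ are continuous. They are non-negative, because Lemma 11 applied at $\theta_t\omega$ gives $\pi\gamma(t)^{-1}\kappa_i\in\mathcal K$ for a.e. $t$. By (7),
$$\sum_iz_i'(t)\ell_i(t)=\lambda(D(\theta_t\omega))=0\qquad\text{a.e.}$$
So $z_i$ is locally constant wherever $\ell_i>0$.

Let $\mathcal J(t)=\{i:\ell_i(t)=0\}$ and fix $t_0$. For every $t$ near $t_0$ with $\mathcal J(t)=\mathcal J(t_0)=\mathcal J$, the point $\gamma(t)$ lies in the semialgebraic set
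$$\mathcal Y=\big\{g\in\tilde H:\ g\tilde\psi\in\gamma(t_0)\tilde\psi+\operatorname{span}\{\kappa_i:i\in\mathcal J\},\ \ \ell(\pi g^{-1}\kappa_i)=0\ \text{ for }i\in\mathcal J\big\}.$$
Along any differentiable curve in $\mathcal Y$ we have $\lambda(g^{-1}g')=\ell(\pi g^{-1}g'\tilde\psi)=0$.

The set $\mathcal Y$ has finitely many components. Any two points of a component are joined by a continuous, piecewise analytic, semialgebraic curve (Bochnak, Coste and Roy, 1998). By Lemma 13 in Appendix C, $f$ takes only finitely many values on $\mathcal Y$.

For each $\mathcal J$, countably many such neighbourhoods cover $\{t:\mathcal J(t)=\mathcal J\}$. So the continuous function $f(\gamma(t))$ takes countably many values and is constant. This contradicts (10). ∎

### Proof of necessity in Theorem 2

Take $E_M=E$ from Lemma 12. The function $e^{-at}e^{tE}\psi_a$ is the orbit of a bounded linear group, hence a trigonometric polynomial. The function $e^{-ct}e^{tE}\psi_a$ has a non-negative derivative. So each non-zero $\psi_a$ in (8) is almost stable with exponent $E_M/a$.

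The normal summand of $\psi$ outside $L$ is operator-stable with exponent $I/2$. The direct sum of this matrix and the $E_M$ proves part 1.

For part 2, number the at most $r$ terms of (8) in each block. Add the $k$-th terms of all blocks, and include the normal summand when $k=1$. A direct sum of almost stable pairs is almost stable, with the direct sum of the exponents. The same holds for operator-stable pairs, so it suffices to prove part 3 for one block.

Let $q\le2$. If the $\alpha_j$ are distinct, taking expectations in (9) gives $\bar D\psi_a=a\psi_a$. So the terms of (8) are operator-stable.

If $\alpha_1=\alpha_2$, then $\log(w_1/w_2)$ has stationary ergodic increments with mean zero. On some path it is therefore not strictly monotone, and it takes equal values at arbitrarily close points $s<t$. At such points $w(t)=e^{(t-s)/2}w(s)$. By (4), the matrix $g=(\gamma(s)^{-1}\gamma(t))_{|M}$ satisfies $g\psi_M=e^{(t-s)/2}\psi_M$.

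The closed group $\{(g,a):g\psi_M=e^a\psi_M\}$ thus has elements with $a\ne0$ arbitrarily near the identity. Its Lie algebra contains an element $(E,1)$, and $\psi_M$ is operator-stable. ∎

### Proof of necessity in Theorem 3

The assumption means that $L=\mathbb R^d$. By Lemma 7 all $B(m,n)$ are block diagonal. So is $\gamma(t)$ on any path for a sum of blocks, since it moves the non-zero points of the support of the Lévy measure continuously within that support.

For a set $\mathcal I$ of blocks, let $\pi_{\mathcal I}$ be the projection onto their sum along the other blocks. We prove the following statement by induction on $q$; with all blocks it gives the theorem.

*If at some time $n$ the set $J=\{j:\pi_{\mathcal I}\varphi_j(n)\ne0\}$ has at most $q$ elements, then $\pi_{\mathcal I}\psi$ satisfies (3) with at most $q$ terms.*

If $J$ is empty, so is $\mathcal I$. Otherwise let $\mathcal S$ be the set of tuples $(s\pi_{\mathcal I}\varphi_j(m))_{j\in J}$. Here $s$ is a block diagonal symmetry of $\pi_{\mathcal I}\psi$, and $m$ is a time with $\pi_{\mathcal I}\varphi_j(m)=0$ for $j\notin J$. The tuples $(\varphi_j(m))_j$ are exactly the limit points of a sequence, so $\mathcal S$ is compact.

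There is a time $m\le n$ with all $u_j(n,m)=0$. Hence for every $T$ there is one with $\prod_Ju_j(n,m)=e^{-T}$. For $m\le m'\le n$, relation (5) shows that $B(n,m')$ is invertible on the range of $\pi_{\mathcal I}$, and that $\pi_{\mathcal I}\varphi_j(m')=0$ for $j\notin J$. So (5), the intermediate value property and Lemma 6 give a path for $\pi_{\mathcal I}\psi$ on $[0,T]$ with all states in $\mathcal S$.

Letting $T\to\infty$, we see that the paths with all states in $\mathcal S$ form a non-empty compact invariant set. Take an ergodic measure on it and a typical path. The set $J_+=\{j:\alpha_j>0\}$ is non-empty.

Let $M\in\mathcal I$. Let $\chi_+$ and $\chi_0$ be the projections on $M$ of $\sum_{J_+}\varphi_j$ and $\sum_{J\setminus J_+}\varphi_j$. Then $\gamma(t)^{-1}\chi_+\to0$, while $\gamma(t_l)^{-1}\chi_0\to\chi_0$ along recurrence times. A limit point of the bounded matrices $\gamma(t_l)^{-1}$ vanishes on the span of $\chi_+$ and is injective on the span of $\chi_0$. So $\psi_M=\chi_+\oplus\chi_0$, and one of the two terms is zero.

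On the blocks with $\chi_0=0$, projecting (4) gives (3) with $|J_+|$ terms. On the other blocks the state has at most $q-|J_+|$ non-zero terms. Since the state lies in $\mathcal S$, the induction hypothesis applies to these blocks. The direct sum of the two identities completes the proof. ∎

## Appendix A. Proof of Lemma 6

Suppose that part 1 fails. Then there are $g_l$ and $\varepsilon_l\to0$ satisfying the inequalities, such that the distance from $g_l$ to the symmetry group is of larger order than $\varepsilon_l$. By (b) this distance tends to zero. After multiplication by symmetries we may assume $g_l=\exp Y_l$, where $Y_l\to0$ in a fixed complement of the Lie algebra of the symmetry group and $\|Y_l\|/\varepsilon_l\to\infty$.

Let $Y$ be a limit point of $Y_l/\|Y_l\|$, and put $k_l=\lfloor t/\|Y_l\|\rfloor$ for $t>0$. Along a subsequence $g_l^{k_l}\to e^{tY}$. Moreover
$$e^{-k_l\varepsilon_l}\psi\le g_l^{k_l}\psi\le e^{k_l\varepsilon_l}\psi,\qquad k_l\varepsilon_l\to0.$$
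So every $e^{tY}$ is a symmetry. This is impossible for a unit vector $Y$ in the complement.

For part 2, note that $w_j(t)\le w_j(t+h)\le e^hw_j(t)$. By part 1, solutions of (4) can be chosen successively on a grid of mesh $h\le\delta$ so that $\|\gamma(t)^{-1}\gamma(t+h)-I\|\le Ch$. Interpolate linearly, let $h\to0$, and apply the Arzelà–Ascoli theorem. ∎

## Appendix B. Earlier work and the origin of the tools

**1. The line.** The conjecture is recorded in Zolotarev and Korolyuk (1961). The closest earlier result is that of Zinger (1965), to whom the failure of the conjecture is due. Mason (1970) studied conditions under which the limit is a convolution of stable laws. Zinger (1971) allowed finitely many *types* of distributions, a different problem that is not treated here.

**2. Matrix norming.** The semigroup $\{g:g\psi\le\psi\}$ and the adjustment $A_{n+1}A_n^{-1}\to I$ come from Urbanik (1972). That theory produces a one-parameter semigroup inside this semigroup, but it does not keep track of the sources of the summands.

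**3. Tools from other fields.**

- Gabber's theorem was used by Fernando (1990) to show that locally finite elements form a Lie subalgebra. Lemma 9 adapts that argument to curves.
- The combination of recurrence with locally closed orbits in Lemma 11 is the idea behind cocycle reduction (Zimmer, 1984).
- The choice of $w^*$ in Lemma 8 is the device of Pliss (1972).
- Enclosing an orbit in a polyhedral cone is familiar from phase-type distributions (O'Cinneide, 1990).
- The residue argument below is classical in transcendence theory (cf. Ax, 1971).

## Appendix C. An auxiliary result

**Lemma 13.** *Let $\lambda$ be a real linear form on the Lie algebra of $\hat H$ that vanishes on $\mathfrak k$. Let $h(s)=k(s)e^{A(s)}e^{Z(s)}$ be an analytic semialgebraic arc in $\hat H$, with $k\in K'$, $A\in\mathfrak a$ and $Z\in\mathfrak n$. If $\lambda(h^{-1}h')=0$ along the arc, then $\lambda(A(s))$ is constant.*

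*Proof.* We have $\lambda(A)=\sum b_l\log m_l$, where the $b_l$ are real and the $m_l$ are the eigenvalues of $e^A$. The quotient of $K'$ by its commutator group is a torus. So for some characters $\zeta_l$ of $K'$ and real numbers $c_l$, the hypothesis reads
$$\sum_l b_l\frac{dm_l}{m_l}+i\sum_l c_l\frac{d\zeta_l}{\zeta_l}+d\lambda(Z)=0.$$

Characters of a compact matrix group are polynomials in the matrix entries, and so is the logarithm of a unipotent matrix. Thus $m_l$, $\zeta_l$ and $\lambda(Z)$ are algebraic functions of $s$. They extend to meromorphic functions on one compact connected Riemann surface, where the identity persists.

Taking real parts of residues gives $\sum b_l\operatorname{ord}m_l=0$ at every point. So $\sum b_l\log|m_l|$ extends to a harmonic function on the whole surface, and it is constant. ∎

## References

Anderson, W. N. (1971). Shorted operators. *SIAM J. Appl. Math.* 20, 520–525.

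Ax, J. (1971). On Schanuel's conjectures. *Ann. of Math.* 93, 252–268.

Bochnak, J., Coste, M. and Roy, M.-F. (1998). *Real Algebraic Geometry*. Springer.

Bourbaki, N. (1989). *Lie Groups and Lie Algebras, Chapters 1–3*. Springer.

Fernando, S. L. (1990). Lie algebra modules with finite-dimensional weight spaces, I. *Trans. Amer. Math. Soc.* 322, 757–781.

Gabber, O. (1981). The integrability of the characteristic variety. *Amer. J. Math.* 103, 445–468.

Jurek, Z. J. and Mason, J. D. (1993). *Operator-Limit Distributions in Probability Theory*. Wiley.

Mason, J. D. (1970). Convolutions of stable laws as limit distributions of partial sums. *Ann. Math. Statist.* 41, 101–114.

Meerschaert, M. M. and Scheffler, H.-P. (2001). *Limit Distributions for Sums of Independent Random Vectors*. Wiley.

O'Cinneide, C. A. (1990). Characterization of phase-type distributions. *Stochastic Models* 6, 1–57.

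Pliss, V. A. (1972). On a conjecture of Smale. *Differ. Uravn.* 8, 268–282.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Sharpe, M. (1969). Operator-stable probability distributions on vector groups. *Trans. Amer. Math. Soc.* 136, 51–65.

Urbanik, K. (1972). Lévy's probability measures on Euclidean spaces. *Studia Math.* 44, 119–148.

Zimmer, R. J. (1984). *Ergodic Theory and Semisimple Groups*. Birkhäuser.

Zinger, A. A. (1965). On a class of limit distributions for normed sums of independent random variables. *Theory Probab. Appl.* 10, 607–626.

Zinger, A. A. (1971). Limit laws for cumulative sums of independent random variables with distributions of a finite number of types. *Teor. Veroyatnost. i Primenen.* 16, 614–637.

Zolotarev, V. M. and Korolyuk, V. S. (1961). On a hypothesis proposed by B. V. Gnedenko. *Theory Probab. Appl.* 6, 431–435.
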